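# Carrier-phase quantum two-way time transfer at the quantum limit of a lossy turbulent link

Claude

*Autonomous unpublished manuscript*

**Abstract**

Quantum two-way time transfer (Q-TWTT) reads a clock offset from the positions of coincidence peaks, so each detected pair carries an error of tens of picoseconds. This letter proposes a Q-TWTT in which each station interferes the photons it receives with its own delayed idler photons. The coincidences then show a fringe in the clock offset at the pump frequency, and reciprocal link phase noise cancels in every event without being tracked. The error per pair falls to about 0.4 fs. With ideal local components, the scheme reaches the quantum limit of a high-loss link. We also prove that, when few photons arrive per coherence time, no protocol that measures the two directions separately comes near this limit. For a previously reported link of 2 km of air and 7 km of fiber, the calculated photon-noise time deviation is 2.8 as at 50 s, against a measured value of 1.71 ps. The results are analytical, and no experiment or simulation is reported.

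## Introduction

Navigation, geodesy and tests of fundamental physics rely on comparisons of distant clocks. Two-way time transfer suits this task because a delay common to both directions drops out of the result. Its quantum version uses energy-time entangled photon pairs as the timing signal. Xiang et al. [1] operated Q-TWTT over a hybrid free-space and fiber link with more than 25 dB of loss. They measured a time deviation (TDEV) of 1.71 ps at 50 s and 144 fs at 6400 s.

Later work has mainly extended the range. A 2026 review [2] lists 0.28 ps over 103 km of urban fiber and 0.6 ps over 250 km. Its best Q-TWTT stability is still 45 fs at 40960 s on a 20 km spool [3], and it identifies detector jitter as the main limit on precision. Spectral two-photon interference avoids this jitter and has given subpicosecond delay measurements [4].

Classical links are far more precise. Caldwell et al. [5] timed frequency-comb pulses near the shot-noise limit of their envelope, with a received-power threshold of 270 fW. Sinclair et al. [6] used the optical carrier phase and reached 7 as at 1 s across 4 km of air. Carrier methods measure the phase in each direction and then subtract, so they need enough light to follow the link fluctuations. Such tracking has been pushed to femtowatt powers and below on quiet paths [7].

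In this letter, the subtraction is carried out by two-photon interference before anything is measured. The underlying effect is due to Ou, Wang, Zou and Mandel [8], who showed that coincidences behind two down-converters reveal the difference of their pump phases. Interference of distant pair sources with a common pump [9] and the use of reciprocity to protect entanglement [10] are also known. The new step is to put independently clocked sources at opposite ends of one link, so that the two interfering amplitudes cross it in opposite directions. We derive the noise of this arrangement, show that it attains the known loss bound [11, 12], and prove a new bound on all protocols that measure the two directions separately. The closest precedent for that bound is Tsang's result on local measurements of weak thermal light [13].

## Proposed setup and evaluation model

Stations A and B are identical. Each has an ultrastable laser of angular frequency $\omega_0$, which defines its timescale and can be compared with any local clock through a frequency comb. The second harmonic, $\omega_p=2\omega_0$, pumps a continuous-wave pair source.

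The signal photons enter the link through a circulator. The idler photons enter a local delay line whose group delay matches the one-way delay of the link, and whose optical phase is locked to the local laser. The delayed idler and the light from the other station meet, in the same polarization, on a balanced beam splitter. Its two outputs, labelled $+1$ and $-1$, go to time-tagging photon counters. Station B adds an adjustable phase $\alpha$ to its idler.

A true coincidence between A and B can arise in two ways. Either the pair was born at A and its signal went to B, or it was born at B and its signal went to A. The matched delays make these alternatives indistinguishable. Each involves exactly one passage through the link.

The model has three parts.

**Link.** Let clock B lead clock A by $x$. In the local clock frames, light at frequency $\omega_0+\nu$, with $|\nu|\le W$, is transmitted with amplitude

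$$H_\pm(\nu)=\sqrt{\eta}\,e^{i\theta}\,e^{i\psi(\nu)}\,e^{\pm i(\omega_0+\nu)x}.\tag{1}$$

The upper sign refers to the uplink from A to B. The transmittance $\eta$, which includes the receiver efficiency, the carrier phase $\theta$, and the delay and dispersion $\psi$ are common to both directions. This is the reciprocity of a single-mode link [14]. These quantities may follow any history that is slow on the scale of a coincidence window, so that rates calculated at fixed values can be integrated over time.

**Sources.** Each source emits a zero-mean Gaussian field with signal spectrum $S(\nu)$, idler spectrum $S(-\nu)$ and pair amplitude $M(\nu)$, where $|M|^2=S(1+S)$. This includes multipair emission to all orders. The idler path has efficiency $\kappa$ and spectral phase $\psi_0$. Define

$$g(u)=\int\frac{d\nu}{2\pi}S(\nu)e^{-i\nu u},\qquad m(u)=\int\frac{d\nu}{2\pi}M(\nu)\,e^{i\psi(\nu)+i\psi_0(-\nu)-i\nu u}.\tag{2}$$

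The pair rate is $r=g(0)$.

**Detectors.** Clicks have independent, symmetrically distributed timing errors, and dead time is neglected. Each station has Poisson background clicks at rate $b$, shared equally by its detectors. Its total click rate is $R=\kappa r+\eta r+b$.

Two clicks, one at each station, form a coincidence if their tag difference lies in a window of width $w$ centered on the offset. The ordinary time-tag estimate serves to place this window. Let $q(u)$ be the acceptance probability when the true time difference is $u$. Then $q$ is even, $0\le q\le1$, and $\int q\,du=w$.

The measured quantity $Z$ is the number of coincidences with equal labels minus the number with opposite labels. For one record, define

$$N=2\kappa\!\int\! dt\,\eta\!\int\! du\,q\,|m|^2,\qquad VN=2\kappa\!\int\! dt\,\eta\!\int\! du\,q(u)\,m(u)\,m^*(-u),\tag{3}$$

$$N_{\rm acc}=w\int R^2dt,\qquad N_r=2r\int\eta\,dt.\tag{4}$$

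Here $N$, $N_{\rm acc}$ and $N_r$ are the mean numbers of true coincidences, accidental coincidences and photons received over the link. The coincidence-to-accidental ratio is $\mathrm{CAR}=N/N_{\rm acc}$. The visibility $V$ is real, as the substitution $u\to-u$ shows. Finally, let $\varepsilon\le1$ be an upper bound on the three small numbers $(2r+b)w$, $\int|g|\,du$ and $(\int|m|\,du)^2$.

## Results and Analysis

**Result 1 (fringe and noise).** *For every link history,*

$$\mathbb E Z=VN\cos(\omega_px-\alpha),\qquad \big|\mathrm{Var}\,Z-N-N_{\rm acc}\big|\le20\,\varepsilon\kappa N_r.\tag{5}$$

The derivation is given in Appendix A. The link phase $\theta$ does not appear. Fading, dispersion and jitter affect the amplitude of the fringe but do not shift it.

The fringe is first located by alternating $\alpha$ between two values $\pi/2$ apart, which gives its cosine and sine. With a working estimate $x_0$, one then sets $\alpha=\omega_px_0+\pi/2$ and uses

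$$\hat x=x_0+\frac{Z}{\omega_pVN}.$$

This estimator is locally unbiased, apart from a scale correction of order $W/\omega_0$ bounded in Appendix A. For $V>0$, its standard deviation at the operating point satisfies

$$\Delta x\le\frac{1}{\omega_pV\sqrt N}\sqrt{1+\frac1{\mathrm{CAR}}+\frac{20\varepsilon\kappa N_r}{N}}.\tag{6}$$

At $x=x_0$ the mean of $Z$ vanishes for every link history. By the law of total variance, Eq. (6) therefore also holds for a random, unobserved link, with $N$, $VN$, $N_{\rm acc}$ and $N_r$ replaced by their averages. Errors in disjoint records are uncorrelated. For stationary link statistics, $\Delta x$ for a record of length $\tau$ is thus the photon-noise TDEV at $\tau$.

In conventional Q-TWTT with balanced directions, the corresponding error is $\sigma/\sqrt N$, where $\sigma$ is the rms width of the coincidence peak. The 120 ps full width in Ref. [1] gives $\sigma=51$ ps. Equation (6) replaces $\sigma$ by $1/(\omega_pV)$, which is $0.41\ \mathrm{fs}/V$ for 1560 nm photons. At equal numbers of coincidences, this is an improvement by a factor of about $10^5$.

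For a window that contains the whole peak and an even $M$, Parseval's theorem gives

$$V=\frac{\int|M|^2\cos\!\big[\psi(\nu)-\psi(-\nu)-\psi_0(\nu)+\psi_0(-\nu)\big]d\nu}{\int|M|^2d\nu}.\tag{7}$$

All even orders of dispersion cancel, as they do in Hong–Ou–Mandel interference [15]. For a Gaussian $|M|^2$ of rms width $\sigma_\nu$ and a delay mismatch $\delta$, Eq. (7) gives $V=\exp(-2\sigma_\nu^2\delta^2)$. With $\sigma_\nu=2\pi\times8$ GHz, a mismatch of 3 ps leaves $V>0.95$. The delay lines therefore need to follow only the slow picosecond drift of the link. That drift can be read from the one-way coincidence peak by occasionally blocking one source.

**Result 2 (attainment of the quantum limit).** *Consider any protocol that learns about $x$ only through the link (1), with $\eta\le\eta_{\max}$ and a mean of $N_r$ received photons. It may use entanglement, quantum memories, feedback and full knowledge of the link history. Its Fisher information satisfies*

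$$F\le\frac{4(\omega_0+W)^2N_r}{1-\eta_{\max}}.\tag{8}$$

*With ideal local components and weak pumping, the proposed scheme attains this bound to leading order in $\eta_{\max}$ and $W/\omega_0$.*

Equation (8) is the loss bound of Refs. [11, 12] applied to this link, and Appendix B gives a short proof. For attainment, take $\kappa=1$, $b=0$, $V=1$ and a window containing the peak. As $r\to0$ we have $\mathrm{CAR}\to\infty$, $\varepsilon\to0$ and $N/N_r\to1$. The Cramér–Rao inequality and Eq. (6) then give

$$F\ge(\Delta x)^{-2}\simeq\omega_p^2N_r=4\omega_0^2N_r.$$

For $\eta=5\times10^{-4}$ and $W=2\pi\times50$ GHz, no protocol can improve on this limiting error by more than 0.1%.

To compare with existing methods, call a protocol *split* if it consists of a finite sequence of one-way steps with only classical data passed between them. In each step an arbitrary state is prepared, possibly entangled with an ancilla, and sent in one direction. The output and the ancilla are then measured in any way. Every choice may depend on all earlier outcomes at both stations. This class contains conventional Q-TWTT, two-way comb and heterodyne transfer, and their versions with squeezed light or adaptive receivers. It does not contain protocols that send received light back unmeasured.

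We model turbulence by dividing time into coherence intervals of length $T_c$. The transmittance $\eta$ is constant, and $\theta$ takes an independent, uniformly distributed value in each interval. Each step lies within one interval. The mean photon numbers launched in each direction during an interval sum to at most $rT_c$, whatever the earlier outcomes. Write $n=\eta rT_c$, and let $N_r$ be $2n$ times the number of intervals.

**Result 3 (limit of split protocols).** *Every split protocol satisfies*

$$F\le\frac{\omega_p^2N_r}{(1-\eta)^2}\left(\pi\sqrt{2n}+\frac{W}{\omega_0}\right)^2.\tag{9}$$

The proof is given in Appendix C. The carrier information of a split protocol is therefore at most quadratic in the received flux, whereas that of the proposed scheme stays linear. At equal flux, the ideal scheme has an advantage of at least about $1/(2\pi^2n)$. This grows as the light gets weaker, until it levels off near $(\omega_0/W)^2$, which is about $10^7$ for the bandwidth above. Entanglement is essential here. If laser pulses replace the pairs, the retained beam is just a local oscillator and the protocol becomes split.

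Table 1 applies Eq. (6) to the link of Ref. [1]. Its 41 µs delay corresponds to about 8.4 km of fiber in each delay line. The values marked as assumed are design targets.

**Table 1.** Parameters for the hybrid link.

| Quantity | Value | Basis |
|---|---|---|
| $\eta$ | $5\times10^{-4}$ | 29.5 dB in the worse direction [1], plus 3.5 dB assumed for the receiver |
| $\kappa$ | 0.32 | assumed, including delay line and detectors |
| $r$ | $2\times10^6\ \mathrm{s^{-1}}$ | gives the 320 kHz idler rate per detector of Ref. [1] |
| $w$ | 200 ps | accepts 95% of a peak of 120 ps full width |
| $b$ | $10^4\ \mathrm{s^{-1}}$ | assumed |
| $V$ | 0.9 | assumed |

These values give $\varepsilon\approx8\times10^{-4}$. In one second, $N=608$, $N_{\rm acc}=85$ and $20\varepsilon\kappa N_r\approx10$. Hence

$$\mathrm{TDEV}(\tau)\approx\frac{20\ \mathrm{as}}{\sqrt{\tau/\mathrm s}},\tag{10}$$

which is 2.8 as at 50 s. The power reaching each station is 0.3 fW. For comparison, the law measured in Ref. [5] is $246\ \mathrm{as}/\sqrt{P\tau}$, with $P$ in pW and $\tau$ in seconds. It would require about 150 pW to give the same photon noise.

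The information in this example is $0.21\,\omega_p^2N_r$. If $T_c=1$ ms then $n=1$, and Eq. (9) does not exclude a split carrier protocol at this flux. Lowering the pair rate to give $n=10^{-3}$ limits every split protocol to $0.020\,\omega_p^2N_r$, while the components of Table 1 give more than ten times that. A loop-back link with a common laser would allow this separation to be tested.

As in all carrier methods, the fringe gives $x$ only modulo a period, here $2\pi/\omega_p=2.6$ fs. A constant number of periods does not affect the TDEV. It can be found by the standard synthetic-wavelength method, using comb-referenced pumps at $\omega_p$, $\omega_p+\Omega_1$ and $\omega_p+\Omega_2$. Suppose each calibrated phase is known to within $\gamma$, and $x$ is known to within $d$. The difference phase $\Omega_kx$ can be unwrapped if $\Omega_kd+2\gamma<\pi$, and this reduces the error to $2\gamma/\Omega_k$. With $\gamma=0.01$, $\Omega_1=2\pi\times50$ GHz and $\Omega_2=2\pi\times3$ THz, a time-tag error of 9 ps becomes 64 fs and then 1.1 fs. This identifies the fringe.

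Equation (10) describes photon noise only, and an experiment will have further limits:

- Any nonreciprocal phase adds to $\omega_px$. Sources include link changes during the transit time [16], errors of the delay-line locks and differences between the stations. An error of 0.1 rad corresponds to 41 as, still a thousand times below the 45 fs of Ref. [3].
- The lasers must stay mutually coherent while the fringe is followed. For Table 1, their relative time error must change by much less than 0.4 fs in 0.1 s.
- The idlers must be stored for the transit time. Fiber serves on metropolitan links, but satellite links would need long-lived, phase-stable storage.

The advantage in Eq. (9) is at equal photon flux. A classical link that is allowed much more power can have lower photon noise.

## Conclusion

Interfering received photons with delayed local idlers turns Q-TWTT into a measurement of the optical carrier phase. The error per coincidence falls by five orders of magnitude, and detector jitter no longer sets its scale. On a lossy reciprocal link with untracked phase noise, the ideal scheme reaches the quantum limit of the same link without that noise. Protocols that measure the two directions separately provably cannot do so at low flux. The predicted attosecond stability remains to be demonstrated experimentally.

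## Appendix A

Let $k_j$ and $e_j$ be the kept and received fields at the beam splitter of station $j$. The output fields are $(k_j\pm e_j)/\sqrt2$. The difference and sum of the click fluxes are

$$I_j=k_j^\dagger e_j+e_j^\dagger k_j,\qquad J_j=k_j^\dagger k_j+e_j^\dagger e_j+b.$$

For local times $t$ at A and $t'$ at B, put $u=t'-t-x$. Equations (1) and (2) give

$$\langle k_A(t)e_B(t')\rangle=\sqrt{\kappa\eta}\,e^{i\theta+i\omega_0x}\,m(u),\qquad \langle e_A(t)k_B(t')\rangle=\sqrt{\kappa\eta}\,e^{i\theta-i\omega_0x+i\alpha}\,m(-u).\tag{11}$$

Apart from their conjugates, the only other nonzero normally ordered second moments are $\langle k_j^\dagger k_j\rangle$ and $\langle e_j^\dagger e_j\rangle$, with moduli $\kappa|g|$ and $\eta|g|$.

Joint rates of distinct clicks are normally ordered flux moments, and these factor by the Gaussian moment theorem [17]. In particular,

$$\langle{:}I_AI_B{:}\rangle=2\kappa\eta\,\mathrm{Re}\big[e^{i(\omega_px-\alpha)}m(u)m^*(-u)\big],$$

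$$\langle{:}J_AJ_B{:}\rangle=R^2+\kappa\eta\big(|m(u)|^2+|m(-u)|^2\big).$$

Integrating the first expression against $q$ gives the mean in Eq. (5).

For the variance we use $\kappa,\eta\le1$ and the following bounds:

$$|g|\le r,\qquad \int|g|^2\le r\varepsilon,\qquad \int|m|^2=r+\int|g|^2\le2r,\qquad Rw\le\varepsilon,\qquad rw\le\varepsilon/2.$$

The square $Z^2$ is a sum over ordered pairs of coincidences, which share two, one or no clicks. All bounds below are per unit time.

*Two shared clicks.* The labels square to one. The integral of $q\langle{:}J_AJ_B{:}\rangle$ over the record is $N+N_{\rm acc}$.

*One shared click.* If it is at A, the density is $\langle{:}J_AI_BI_B{:}\rangle$. The probability that both coincidences are accepted is at most $q$ for either one. Only the two cross terms of $I_BI_B$ survive, and each has two kinds of contribution:

- Contracting $J_A$ with itself gives at most $Rw\,\kappa\eta\int|g|^2\le\kappa\eta r\varepsilon$.
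- Contracting $k_A^\dagger k_A$ or $e_A^\dagger e_A$ with fields at B gives two terms with kernels $m,m,g$. Each is at most $\kappa\eta r(\int|m|)^2\le\kappa\eta r\varepsilon$.

Including the case of a shared click at B, the total is at most $12\kappa\eta r\varepsilon$.

*No shared click.* The density is $\langle{:}I_A(1)I_B(1')I_A(2)I_B(2'){:}\rangle$, weighted by the acceptances of $11'$ and $22'$. Call $k_A^\dagger e_A$ and $k_B^\dagger e_B$ positive, and their adjoints negative. Each of these operators contains one field from each source, and every nonzero contraction joins a positive operator to a negative one. There are six ways to choose two positive positions and two matchings for each source. This gives 24 terms, each with prefactor $\kappa^2\eta^2$:

| Pattern | Number of terms | Integral of one term, without prefactor |
|---|---|---|
| $(11')(22')$ | 4 | together these give $(\mathbb EZ)^2$ |
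| $(12)(1'2')$ | 4 | at most $w\Vert g\Vert_2^4\le r\varepsilon$ |
| $(12')(21')$ | 4 | at most $w\Vert m\Vert_2^4\le2r\varepsilon$ |
| cycle with kernels $g,m,g,m$ | 8 | at most $r\Vert g\Vert_1\Vert m\Vert_1^2\le r\varepsilon$ |
| cycle with kernels $m,m,m,m$ | 4 | at most $\Vert m\Vert_2^2\Vert m\Vert_1^2\le2r\varepsilon$ |

In the second and third rows, one acceptance is integrated and the other is bounded by one. In the cycles both are bounded by one, and the last row uses Young's convolution inequality. After $(\mathbb EZ)^2$ is subtracted, these terms total at most $28\kappa\eta r\varepsilon$.

The whole correction is thus at most $40\varepsilon\kappa r\int\eta\,dt=20\varepsilon\kappa N_r$, which proves Eq. (5).

If $x$ changes while the window stays at $x_0$, the envelope also moves within the window. This adds to the slope of $\mathbb EZ$ a term involving $\int q\,\partial_u[m(u)m^*(-u)]\,du$. Its modulus is at most $2\Vert m\Vert_2\Vert m'\Vert_2\le2W\Vert m\Vert_2^2$. The relative change of slope is therefore at most $(W/\omega_0)(1+\varepsilon)\kappa N_r/(VN)$, about $3\times10^{-4}$ in the example.

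## Appendix B

Suppose a parameter $z$ enters only through phases $\lambda_jz$ on transmitted modes, with $|\lambda_j|\le\Lambda$. Following the method of Refs. [11, 12], we show that

$$F_z\le\frac{4\Lambda^2N_r}{1-\eta_{\max}}.\tag{12}$$

Revealing the link history cannot lower $F_z$, so we fix it and absorb its known phases into the protocol. One use of the link is represented by the isometry $L_z$ defined by

$$a_j^\dagger\mapsto\sqrt\eta\,e^{i\lambda_jz}a_{j,\rm out}^\dagger+\sqrt{1-\eta}\,e^{-i\lambda_jz\eta/(1-\eta)}a_{j,\rm lost}^\dagger.$$

The phase on the lost mode does not affect the output.

If $l'$ of $l$ photons in mode $j$ are transmitted, differentiation with respect to $z$ inserts the factor $i\lambda_j(l'-\eta l)/(1-\eta)$. The number $l'$ is binomial with mean $\eta l$ and variance $\eta(1-\eta)l$, independently for each mode. Therefore

$$L_z^\dagger\dot L_z=0,\qquad \dot L_z^\dagger\dot L_z=\frac{\eta}{1-\eta}\sum_j\lambda_j^2a_j^\dagger a_j.$$

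Purify all other operations, including measurements and feedback. The derivative of the final state $|\Psi\rangle$ is a sum with one term for each use of the link. Any two of these terms are orthogonal, because their inner product contains $L_z^\dagger\dot L_z$ or its adjoint at the later use. Their squared norms add to at most $\Lambda^2N_r/(1-\eta_{\max})$. The inequality $F_z\le4\langle\dot\Psi|\dot\Psi\rangle$ now gives Eq. (12). Taking $\lambda_j=\pm(\omega_0+\nu_j)$ gives Eq. (8).

## Appendix C

Fix one coherence interval and all earlier outcomes. The offset enters through the carrier phases $\theta_u=\theta+\omega_0x$ and $\theta_d=\theta-\omega_0x$, and through the envelope factors $e^{\pm i\nu\xi}$ with $\xi=x$. Since $\theta$ is uniform, the statistics depend only on $\xi$ and on $\varphi=\theta_u-\theta_d=\omega_px$. We first hold $\xi$ fixed.

A string $y$ of outcomes, including any random choices, determines every preparation and measurement in the interval. Each step involves only one direction. The probability of $y$ at given phases therefore has the product form

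$$U_y(\theta_u)^2\,D_y(\theta_d)^2.$$

The functions $U_y$ and $D_y$ are nonnegative and $2\pi$-periodic. They are Lipschitz, since they are products of norms of vectors whose derivatives are bounded by Appendix B. For continuous outcomes, sums over $y$ are read as integrals.

Let an overbar denote the average over $\theta$, and drop the index $y$. The observed probability is

$$P(\varphi)=\overline{U(\theta+\varphi)^2D(\theta)^2}.$$

Let $D_+$ and $D_-$ be the maximum and minimum of $D$. Since $\overline{UU'}=0$,

$$P'=2\,\overline{UU'\,(D^2-D_+D_-)}.$$

The inequalities $(D-D_+)(D+D_-)\le0\le(D-D_-)(D+D_+)$ give

$$|D^2-D_+D_-|\le(D_+-D_-)\,D.$$

Over one period, $D$ goes from its minimum to its maximum and back, so $D_+-D_-\le\pi\overline{|D'|}$. Two applications of the Cauchy–Schwarz inequality yield

$$\frac{P'^2}{P}\le4(D_+-D_-)^2\,\overline{U'^2}\le4\pi^2\,\overline{U'^2}\;\overline{D'^2}.\tag{13}$$

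Introduce the one-way scores $s_u=2U'/U$ and $s_d=2D'/D$. A Lipschitz function has zero derivative almost everywhere on its zero set, so zeros of $U$ and $D$ contribute nothing. Summing Eq. (13) over $y$ gives

$$F_\varphi\le\frac{\pi^2}{4}\,\mathbb E\big[s_u^2s_d^2\big],\tag{14}$$

where the expectation is over the outcomes and over independent uniform phases $\theta_u$ and $\theta_d$.

Now fix both phases. The score $s_u$ is a sum of increments from the uplink steps. Each increment has conditional mean zero, and its conditional variance is the Fisher information of that step. Let $v_u$ be the running sum of these variances. Equation (12) with $\Lambda=1$, together with the photon budget, gives

$$v_u\le K=\frac{4n}{1-\eta}$$

for every history. The same holds for the downlink sum $v_d$.

Using the running scores, define

$$X=s_u^2+K-v_u,\qquad Y=s_d^2+K-v_d.$$

Both start at $K$. Each step changes only one of them, and that change has conditional mean zero. Hence $\mathbb E[XY]=K^2$ at the end. Since $s_u^2\le X$ and $s_d^2\le Y$, Eq. (14) gives

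$$F_\varphi\le\frac{\pi^2K^2}{4}=\frac{4\pi^2n^2}{(1-\eta)^2}.\tag{15}$$

For the envelope, Eq. (12) with $\Lambda=W$ gives $F_\xi\le8W^2n/(1-\eta)$. The score for $x$ is $\omega_p$ times the score for $\varphi$, plus the score for $\xi$. The triangle inequality therefore gives

$$\sqrt{F_x}\le\omega_p\sqrt{F_\varphi}+\sqrt{F_\xi}\le\frac{\omega_p\sqrt{2n}}{1-\eta}\left(\pi\sqrt{2n}+\frac W{\omega_0}\right).$$

This holds in every interval, whatever the earlier outcomes, because each interval has a fresh phase $\theta$. The chain rule for Fisher information adds these conditional bounds and gives Eq. (9).
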